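# Substitution Tensors Are Determined by Their Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the presheaf approach to abstract syntax, a collection of terms closed under substitution is a monoid for the substitution tensor, and these monoids are exactly the abstract clones. Lenke, Milius and Urbat recently built substitution tensors on renaming sets and on nominal sets. The nominal one covers only affine substitution. We show that this limitation cannot be overcome: no monoidal structure on nominal sets, or on any other Boolean Grothendieck topos, has a category of monoids equivalent to that of clones. We also show that both tensors are unique, together with the toposes that carry them. A right-closed monoidal Grothendieck topos whose monoids are equivalent to clones without nullary operations is monoidally equivalent to renaming sets, and affine substitution characterizes nominal sets in the same way. The proofs rest on general theorems that reconstruct a topos from its abstract category of monoids.

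## 1 Introduction

Terms with variables obey three laws of substitution. Substituting into a variable looks up its value, substituting each variable for itself changes nothing, and two successive substitutions can be merged into one. These look like the laws of a monoid, and a mathematical account of syntax should say in which category they are. The two standard accounts have fared very differently in this respect.

1. Fiore, Plotkin and Turi [6] work with presheaves on finite sets. This topos carries a closed *substitution tensor*, whose monoids are the abstract clones, or equivalently the substitution algebras. Their initial semantics for languages with binders is built on this fact.
2. Gabbay and Pitts [11] work with *nominal sets*. This topos is Boolean, so one can reason about its objects much as about ordinary sets. It treats binding very well, but it has lacked a description of substitution algebras as monoids.

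Lenke, Milius and Urbat [15] recently constructed substitution tensors on nominal sets and on the renaming sets of Gabbay and Hofmann [9]. As they point out, their nominal tensor is *affine*: terms substituted for distinct variables must have disjoint supports. It does not express the substitution that turns $x\,y$ into $y\,y$. They also observe that simply dropping disjointness destroys the right unit law.

Two questions remain. Can a better tensor on nominal sets, perhaps with another unit or another kind of names, capture all of substitution? And are the known tensors convenient choices, or are they forced?

**Contributions.** We answer both questions. Throughout, *topos* means Grothendieck topos.

* **Impossibility** (Theorem 4.4). No monoidal structure on a Boolean topos has a category of monoids equivalent to the category of clones, with or without nullary operations. Nothing is assumed about the tensor, its unit, or the object that underlies a given clone.
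* **Uniqueness** (Theorem 6.2). If the monoids of a right-closed monoidal topos form a category equivalent to clones without nullary operations, then it is monoidally equivalent to renaming sets with their substitution tensor. The monoids for affine substitution determine nominal sets and their tensor in the same way.
* **Reconstruction** (Corollary 4.3, Theorem 5.7). For any monoidal structure on a topos $\mathcal E$, with unit $I$, the category of monoids determines the slice $\mathcal E/I$. If the tensor is right closed and $I\to1$ is epic, it determines $\mathcal E$ and the forgetful functor, once we know the order in which unary operations are multiplied.

**Outline.** Section 2 recalls the substitution tensors, and Section 3 collects categorical preliminaries. Section 4 recovers a topos from its commutative monoids and derives the impossibility theorem. Section 5 proves the reconstruction theorem for right-closed tensors. Section 6 applies it to nominal sets and renaming sets. Proofs omitted from the main text are given in full in the appendix.

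**Related Work.** The tensor on presheaves over finite sets appears in work of Johnstone and Wraith [13]. Tanaka and Power [19] derive such tensors from pseudo-distributive laws, and Power [18] proposed extending this method to nominal sets. Fiore and Ranchod [7] treat substructural variants. Like [15], these works construct substitution structures on given categories. Substitution on nominal sets can also be axiomatized without monoids [10].

Foltz, Lair and Kelly [8] restrict the biclosed monoidal structures on various fixed categories. Ara, Groth and Gutiérrez [1] compute the autoequivalences of categories of operads. In our setting the underlying category and the tensor are both unknown.

Our first step is the Eckmann–Hilton argument [5], applied in a slice of the category of monoids. Abelian group objects in such slices are the coefficients in the cohomology theory of Baues, Jibladze and Tonks [2]. We need commutative monoid objects instead (Remark 4.5). Section 5 adapts a familiar device of semigroup theory, that of adjoining constant maps to a monoid of transformations.

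## 2 Substitution, Concretely

Let $\mathbb F$, $\mathbb F_+$ and $\mathbb F_*$ be the categories of finite sets, nonempty finite sets and finite pointed sets. Fix a countably infinite set $\mathbb A$ of names. A tensor is *right closed* if each functor $(-)\otimes Y$ has a right adjoint. On a topos, this means that $(-)\otimes Y$ preserves colimits.

**Presheaves.** The substitution tensor on $[\mathbb F,\mathbf{Set}]$ is
$$X\diamond Y=\int^{n}Xn\cdot Y^n ,$$
with unit $V=\mathbb F(1,-)$. It is right closed. We write $\mathbf{Law}$ for its category of monoids. This is equivalent to the categories of abstract clones with nullary operations allowed, of Lawvere theories, and of substitution algebras [6].

**Renaming Sets.** The presheaves with $X\emptyset=\emptyset$ form a right-closed monoidal subcategory $[\mathbb F_+,\mathbf{Set}]$. Its monoids form the category $\mathbf{Clone}$ of clones without nullary operations. Constants are still available, as constant unary operations.

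Renaming sets are equivalent to intersection-preserving presheaves on $\mathbb F$ [9], and each presheaf on $\mathbb F_+$ has an essentially unique extension of this kind [20]. We therefore put $\mathbf{Ren}=[\mathbb F_+,\mathbf{Set}]$. The underlying set of $X$ is the colimit of the sets $XA$ over the nonempty finite $A\subseteq\mathbb A$, so that $V$ becomes $\mathbb A$. Taking underlying sets preserves colimits and finite limits, and reflects isomorphisms.

**Nominal Sets.** For the topos $\mathbf{Nom}$ see [17]. For a finite set $A$, let $Y^{*A}$ consist of the $A$-indexed families in $Y$ with pairwise disjoint supports. For $Y\neq\emptyset$ put
$$X\diamond Y=\{(x,\gamma)\mid x\in X,\ \gamma\in Y^{*\operatorname{supp}x}\}/{\sim},\qquad(\pi\cdot x,\gamma)\sim(x,\gamma\pi),$$
where $\pi$ ranges over the finite permutations of $\mathbb A$. Write $x[\gamma]$ for the class of $(x,\gamma)$, restricting $\gamma$ if its domain is larger than $\operatorname{supp}x$. Permutations act on the values of $\gamma$. Put $X\diamond\emptyset=\emptyset$. This is a monoidal structure with unit $\mathbb A$ [15, Section 6]. We write $\mathbf{Aff}$ for its category of monoids.

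**Remark 2.1.** The arXiv version of [15] uses the displayed formula also for $Y=\emptyset$. Then $(-)\diamond\emptyset$ sends the epimorphism $\mathbb A\to1$ to $\emptyset\to1$, so it has no right adjoint. The same happens for renaming sets. Our convention repairs this. It preserves monoidality because nonempty objects are closed under $\diamond$, and it does not change the monoids.

**Lemma 2.2.** *The monoidal category $(\mathbf{Nom},\diamond,\mathbb A)$ is right closed.*

**Terms.** Let $\mathcal C$ be $\mathbf{Ren}$ or $\mathbf{Nom}$, and write $Y^{(n)}$ for $Y^n$ or $Y^{*n}$, respectively. Put $C_n=\mathbb A^{(n)}$. The only morphisms $C_n\to\mathbb A$ are the projections $v_1,\dots,v_n$. For $n\ge1$ they induce an isomorphism $C_n\diamond Y\cong Y^{(n)}$. The $C_n$ with $n\geq1$ generate the topos $\mathcal C$, so they span a dense full subcategory.

A *signature* is a coproduct of objects $C_n$ with $n\geq0$. We regard each summand as an $n$-ary operation symbol. The free monoid $F\Sigma$ on a signature consists of the $\Sigma$-terms with variables in $\mathbb A$; in $\mathbf{Nom}$, no variable may be repeated. The object $F\Sigma$ is again a signature, with one summand for each shape of term.

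## 3 Categorical Preliminaries

We use standard topos theory [12], including element notation for constructions with finite limits, images and coproducts. A *monoidal topos* is a topos $\mathcal E$ with an arbitrary monoidal structure $(\otimes,I)$. Associators and unitors are suppressed.

**Monoids.** The forgetful functor $U\colon\operatorname{Mon}(\mathcal E)\to\mathcal E$ creates limits, and $I$ is the initial monoid. For a monoid $(M,\mu,e)$ and morphisms $f\colon X\to M$ and $g\colon Y\to M$, put
$$f\bullet g=\mu\circ(f\otimes g)\colon X\otimes Y\to M.$$

A distributive law $\delta\colon B\otimes M\to M\otimes B$ between monoids makes $M\otimes B$ a monoid [3]. It receives homomorphisms $i$ from $M$ and $j$ from $B$ with $i\bullet j=\mathrm{id}$. Restriction along $i$ and $j$ identifies homomorphisms $M\otimes B\to Q$ with pairs of homomorphisms $(f,g)$ such that $g\bullet f=(f\bullet g)\circ\delta$.

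**Augmented Monoids.** The slice $\mathcal S=\mathcal E/I$ is a monoidal topos whose unit is its terminal object $1$. It is right closed if $\mathcal E$ is. The maps to $1$ give projections $\mathrm{pr}_1\colon X\otimes Y\to X$ and $\mathrm{pr}_2\colon X\otimes Y\to Y$. We have
$$\operatorname{Mon}(\mathcal S)=\operatorname{Mon}(\mathcal E)/I.$$
Equivalences preserve initial objects. Hence an equivalence $\Phi\colon\operatorname{Mon}(\mathcal E)\to\operatorname{Mon}(\mathcal E')$ induces an equivalence $\operatorname{Mon}(\mathcal S)\to\operatorname{Mon}(\mathcal S')$, which we also call $\Phi$.

In a category with a zero object, such as $\operatorname{Mon}(\mathcal S)$, we call a morphism *positive* if its kernel is zero.

**Right-Closed Tensors.** Let $S$ be the image of $I\to1$, and regard $\mathcal E/S$ as a full subcategory of $\mathcal E$. We call $I$ *inhabited* if $S=1$.

**Lemma 3.1.** *If $\mathcal E$ is right closed, then $\mathcal E/S$ is a right-closed monoidal subcategory with inhabited unit, and $S$ is the least submonoid of the terminal monoid.*

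The next fact is standard; compare Kelly [14]. We include a direct proof.

**Lemma 3.2.** *If $\mathcal E$ is right closed and $\eta\colon X\to M$ exhibits $M$ as the free monoid on $X$, then $[e,\eta\bullet\mathrm{id}]\colon I+X\otimes M\to M$ is invertible.*

## 4 Toposes from Commutative Monoids

Write $\operatorname{CMon}$ for commutative monoid objects with respect to the *cartesian* product. Applied to augmented monoids, this construction makes the tensor disappear.

**Proposition 4.1.** *For every monoidal topos $\mathcal S$ with terminal unit, the forgetful functor $\operatorname{CMon}(\operatorname{Mon}(\mathcal S))\to\operatorname{CMon}(\mathcal S)$ is an isomorphism.*

*Proof.* Let $(A,+,0)$ be a commutative monoid in $\mathcal S$, and put
$$\mu=\mathrm{pr}_1+\mathrm{pr}_2\colon A\otimes A\to A. \tag{4.1}$$
This has unit $0$. It is associative, because both composites $A\otimes A\otimes A\to A$ are the sum of the three projections. The construction is functorial and preserves finite products. Since $+$ and $0$ are homomorphisms of commutative monoids, they are homomorphisms for $\mu$. We obtain a section of the forgetful functor.

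Conversely, let $+$ and $0$ make $(A,\mu,e)$ a commutative monoid in $\operatorname{Mon}(\mathcal S)$. Then $0=e$, since $0$ is a homomorphism. Precompose the equation $\mu\circ(+\otimes+)=+\circ\mu_{A\times A}$ with $\langle\mathrm{id},0\rangle\otimes\langle0,\mathrm{id}\rangle$. The unit laws turn the result into (4.1). ∎

No information about the topos is lost in passing to its commutative monoids.

**Theorem 4.2.** *Let $\mathcal S,\mathcal S'$ be toposes. For every equivalence $\Phi\colon\operatorname{CMon}(\mathcal S)\to\operatorname{CMon}(\mathcal S')$ there is an equivalence $\Psi\colon\mathcal S\to\mathcal S'$ with $\Psi U\cong U'\Phi$.*

The idea is to encode an object $X$ as the monoid $\{0\}+X+\{\infty\}$, in which every sum of two nonzero elements is $\infty$. The proof characterizes these monoids in categorical terms, starting from the subobject classifier. With Proposition 4.1 we obtain:

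**Corollary 4.3 (Reconstruction of the slice).** *For arbitrary monoidal toposes, $\operatorname{Mon}(\mathcal E)\simeq\operatorname{Mon}(\mathcal E')$ implies $\mathcal E/I\simeq\mathcal E'/I'$.*

This answers our first question.

**Theorem 4.4 (Impossibility).** *Let $\mathcal E$ be a monoidal topos such that $\operatorname{Mon}(\mathcal E)$ is equivalent to $\mathbf{Law}$ or to $\mathbf{Clone}$. Then*
$$\mathcal E/I\simeq[\mathbb F_*,\mathbf{Set}].$$
*In particular, $\mathcal E$ is none of the following:*

1. *a Boolean topos, such as $\mathbf{Nom}$ or the nominal sets over any data symmetry in the sense of [4];*
2. *a topos $[\mathbb C,\mathbf{Set}]$ where all idempotents of $\mathbb C$ are identities, such as presheaves over finite sets and injections, surjections or bijections.*

*Proof.* The category of elements of $V$, over either $\mathbb F$ or $\mathbb F_+$, is $\mathbb F_*$. So Corollary 4.3 gives the equivalence.

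Both classes of toposes are closed under slicing, so it suffices to see that $[\mathbb F_*,\mathbf{Set}]$ lies in neither. It is not Boolean, because $\mathbb F_*$ is not a groupoid. It is not of the second kind, because a presheaf topos determines the idempotent completion of its index category, and $\mathbb F_*$ has nontrivial idempotents. ∎

**Remark 4.5.**

1. The proof also applies to simply typed substitution [19] over a nonempty set $T$ of types. These monoids live in $[\mathbb F/T,\mathbf{Set}]^T$. The slice over the unit is the presheaf topos on typed contexts with a distinguished variable, and this index category again has nontrivial idempotents.
2. Theorem 4.2 is false for abelian groups. By Pirashvili's theorem [16], the abelian groups in $[\mathbb F_*,\mathbf{Set}]$ form a category equivalent to the abelian groups in presheaves over finite sets and surjections.

## 5 Toposes from Monoids

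In this section $\mathcal E$ and $\mathcal E'$ are right-closed monoidal toposes, with slices $\mathcal S$ and $\mathcal S'$ over their units, and $\Phi\colon\operatorname{Mon}(\mathcal E)\to\operatorname{Mon}(\mathcal E')$ is an equivalence.

### 5.1 Orientation

For $M\in\operatorname{Mon}(\mathcal S)$, the set $\Gamma M=\mathcal S(1,UM)$ is an ordinary monoid under $\bullet$. For a clone it is the monoid of unary operations. By right closedness, the functor $\Delta\colon\mathbf{Set}\to\mathcal S$ with $\Delta K=\coprod_K1$ is strong monoidal. It therefore lifts to a left adjoint of $\Gamma$ on monoids.

Passing to opposite monoids is an autoequivalence of $\operatorname{Mon}(\mathbf{Set})$. So in general an equivalence need not respect the order of multiplication.

**Definition 5.1 (Orientation).** The equivalence $\Phi$ is *oriented* if there is a natural isomorphism of monoids $\Gamma M\cong\Gamma'\Phi M$ for $M\in\operatorname{Mon}(\mathcal S)$. It is *reversing* if there is a natural anti-isomorphism.

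By adjunction, these conditions give natural isomorphisms $\Phi\Delta K\cong\Delta'K$ and $\Phi\Delta K\cong\Delta'(K^{\mathrm{op}})$, respectively.

**Lemma 5.2.** *If $I'$ is connected, there is exactly one natural bijection $\Gamma\cong\Gamma'\Phi$. It makes $\Phi$ either oriented or reversing.*

### 5.2 Left Zeros

Freely adjoin to an ordinary monoid $M$ an element $z$ that is a left zero. The result is $M+Mz$, and its left zeros form a copy of the set $M$. We carry this observation over to $\mathcal S$.

**Definition 5.3 (Left zero).** A morphism $l\colon X\to M$ into a monoid of $\mathcal S$ is a *left zero* if $l\bullet\mathrm{id}_M=l\circ\mathrm{pr}_1$.

If $z\colon1\to M$ is a left zero, then by associativity so is $f\bullet z\colon X\to M$, for every $f\colon X\to M$.

The object $LX=1+X$ has a unique monoid structure in which the first summand is the unit and the second is a left zero. Every left zero $l\colon X\to M$ extends to a homomorphism $[e,l]\colon LX\to M$. We write $B=L1=\Delta\{1,z\}$.

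We need to recognize left zeros inside the category $\operatorname{Mon}(\mathcal S)$. Let $D=\{1,p,q\}$ be the ordinary monoid in which $p$ and $q$ are left zeros. Let $P\to B$ be a positive homomorphism, so that $P=1+X$, where $X$ is the fibre over $z$. For $K\in\{D,D^{\mathrm{op}}\}$, call a homomorphism $h\colon P\to M$ *$K$-admissible* if
$$G_h=\{(1,1,1)\}\;+\;\{(x,hx,p)\mid x\in X\}\;+\;P\times M\times\{q\}$$
is a submonoid of $P\times M\times\Delta K$.

**Lemma 5.4.**

1. *A homomorphism $h$ as above is $D$-admissible if and only if $h|_X$ is a left zero.*
2. *If $\Phi$ is oriented, then $h$ is $D$-admissible if and only if $\Phi h$ is. If $\Phi$ is reversing, then $h$ is $D$-admissible if and only if $\Phi h$ is $D^{\mathrm{op}}$-admissible.*

**Lemma 5.5.** *For $M\in\operatorname{Mon}(\mathcal S)$ there is an initial monoid $M[z]$ equipped with a homomorphism $i\colon M\to M[z]$ and a left zero $z\colon1\to M[z]$. The left zero*
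$$\zeta=i\bullet z\colon UM\to UM[z]$$
*is a split monomorphism, and every left zero of $M[z]$ factors through it.*

These lemmas recover the underlying object of an augmented monoid. They also recover the right multiplications $r_a=\mathrm{id}\bullet a\colon UM\to UM$ for $a\in\Gamma M$, which in general are not homomorphisms.

**Proposition 5.6.** *If $\Phi$ is oriented, there are an equivalence $\Psi_0\colon\mathcal S\to\mathcal S'$ and a natural isomorphism $\Psi_0U\cong U'\Phi$ on $\operatorname{Mon}(\mathcal S)$. This isomorphism identifies $\Psi_0r_a$ with $r_{a'}$, where $a'\in\Gamma'\Phi M$ corresponds to $a\in\Gamma M$.*

### 5.3 Descent

If $I$ is inhabited, then $\mathcal E$ is monadic over $\mathcal S$, by the monad $X\mapsto X\times I$. The same formula defines a monad on augmented monoids, which every equivalence preserves. Proposition 5.6 lets us recover the first monad from the second.

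**Theorem 5.7 (Reconstruction).** *Let $\mathcal E,\mathcal E'$ be right-closed monoidal toposes with inhabited units. For every oriented equivalence $\Phi\colon\operatorname{Mon}(\mathcal E)\to\operatorname{Mon}(\mathcal E')$ there is an equivalence $\Psi\colon\mathcal E\to\mathcal E'$ with $\Psi U\cong U'\Phi$.*

If $I'$ is connected and the tensor of $\mathcal E'$ is closed on both sides, orientation can be dropped from the hypotheses. By Lemma 5.2, it can be arranged by reversing that tensor if necessary.

## 6 Substitution in Nominal Sets and Renaming Sets

For substitution, orientation is automatic. The reason is that a term may have several variables but only one root, and the category of monoids detects this asymmetry.

**Proposition 6.1.** *Let $\mathcal C$ be $\mathbf{Ren}$ or $\mathbf{Nom}$, and let $\mathcal E$ be a right-closed monoidal topos. Every equivalence $\operatorname{Mon}(\mathcal E)\to\operatorname{Mon}(\mathcal C,\diamond)$ is oriented.*

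We can now answer our second question.

**Theorem 6.2 (Uniqueness).** *Let $(\mathcal E,\otimes,I)$ be a right-closed monoidal topos.*

1. *If $\operatorname{Mon}(\mathcal E)\simeq\mathbf{Clone}$, then $\mathcal E$ is monoidally equivalent to $(\mathbf{Ren},\diamond,\mathbb A)$.*
2. *If $\operatorname{Mon}(\mathcal E)\simeq\mathbf{Aff}$, then $\mathcal E$ is monoidally equivalent to $(\mathbf{Nom},\diamond,\mathbb A)$.*

*In both cases the given equivalence of categories of monoids is induced, up to isomorphism, by a strong monoidal equivalence.*

Theorem 5.7 identifies the topos, so the remaining work concerns the tensor. Nothing is assumed about the functors $X\otimes(-)$. We first compute $C_n\otimes K$ for discrete $K$ inside a free monoid. Associativity then determines $C_n\otimes Y$ for every $Y$.

**Corollary 6.3.** *If $\mathcal E$ is a right-closed monoidal topos with $\operatorname{Mon}(\mathcal E)\simeq\mathbf{Law}$, then its open subtopos $\mathcal E/S$ is monoidally equivalent to $(\mathbf{Ren},\diamond,\mathbb A)$.*

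*Proof.* By Lemma 3.1, the monoids of $\mathcal E/S$ are those that map to the least submonoid of the terminal monoid. In $\mathbf{Law}$ these are the monoids without nullary operations. Apply Theorem 6.2 to $\mathcal E/S$. ∎

**Remark 6.4.** Right closedness cannot be omitted from Theorem 6.2, since the reversed tensor has the same category of monoids. Nor does $\mathbf{Law}$ determine the whole monoidal topos. Redefining $X\diamond0$ to be $0$ in $[\mathbb F,\mathbf{Set}]$ gives a right-closed tensor with the same monoids, whereas originally $1\diamond0=1$.

## 7 Conclusion and Future Work

A topos in which clones are the monoids cannot have classical logic. If its tensor is right closed, it contains renaming sets, with their substitution tensor, as an open subtopos. Nominal sets are in turn the only right-closed monoidal topos whose monoids form the category $\mathbf{Aff}$. The impossibility theorem does not exclude descriptions of clones in $\mathbf{Nom}$ by skew tensors, or by monoids with additional operations.

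We do not know whether orientation can be dropped from Theorem 5.7 in general. Our method also says little about linear and relevant substitution. There the unit is not inhabited, and the slice over it is just $\mathbf{Set}$.

## References

1. D. Ara, M. Groth, J. J. Gutiérrez. On autoequivalences of the $(\infty,1)$-category of $\infty$-operads. *Math. Z.* 281, 2015. arXiv:1312.4994.
2. H.-J. Baues, M. Jibladze, A. Tonks. Cohomology of monoids in monoidal categories. *Contemp. Math.* 202, 1997.
3. J. Beck. Distributive laws. *Lecture Notes in Math.* 80, 1969.
4. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10(3), 2014.
5. B. Eckmann, P. J. Hilton. Group-like structures in general categories I. *Math. Ann.* 145, 1962.
6. M. Fiore, G. Plotkin, D. Turi. Abstract syntax and variable binding. *LICS* 1999.
7. M. Fiore, S. Ranchod. Substructural abstract syntax with variable binding and single-variable substitution. *LICS* 2025. arXiv:2505.24812.
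8. F. Foltz, C. Lair, G. M. Kelly. Algebraic categories with few monoidal biclosed structures or none. *J. Pure Appl. Algebra* 17, 1980.
9. M. J. Gabbay, M. Hofmann. Nominal renaming sets. *LPAR* 2008.
10. M. J. Gabbay, A. Mathijssen. Capture-avoiding substitution as a nominal algebra. *Formal Aspects Comput.* 20, 2008.
11. M. J. Gabbay, A. M. Pitts. A new approach to abstract syntax involving binders. *LICS* 1999.
12. P. T. Johnstone. *Sketches of an Elephant.* Oxford University Press, 2002.
13. P. T. Johnstone, G. C. Wraith. Algebraic theories in toposes. *Lecture Notes in Math.* 661, 1978.
14. G. M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. *Bull. Austral. Math. Soc.* 22, 1980.
15. F. Lenke, S. Milius, H. Urbat. A unified treatment of the substitution tensor for presheaves, nominal sets, renaming sets, and so on. *LICS* 2026. arXiv:2602.11907.
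16. T. Pirashvili. Dold–Kan type theorem for $\Gamma$-groups. *Math. Ann.* 318, 2000.
17. A. M. Pitts. *Nominal Sets: Names and Symmetry in Computer Science.* Cambridge University Press, 2013.
18. J. Power. Abstract syntax: substitution and binders. *Electron. Notes Theor. Comput. Sci.* 173, 2007.
19. M. Tanaka, J. Power. Pseudo-distributive laws and axiomatics for variable binding. *Higher-Order Symb. Comput.* 19, 2006.
20. V. Trnková. Some properties of set functors. *Comment. Math. Univ. Carolin.* 10, 1969.

# Appendix

## Details for Section 2

### Proof of Lemma 2.2

The functor $(-)\diamond\emptyset$ is constantly $\emptyset$, so it preserves colimits. Let $Y\ne\emptyset$. Then any finite family in $Y$ with disjoint supports extends to any larger finite index set, and the supports of the new values can be chosen to avoid any given finite set.

Coproducts are clearly preserved. Let $q\colon X\to X'$ be the coequalizer of $u,v\colon R\to X$. By the extension property, $q\diamond Y$ is surjective.

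Suppose that $x_1[\gamma_1]$ and $x_2[\gamma_2]$ have the same image. After changing representatives, we may assume that $qx_1=qx_2$ and that $\gamma_1,\gamma_2$ agree on $A=\operatorname{supp}qx_1$. Obtain $x_3$ from $x_1$ by renaming the names in $\operatorname{supp}x_1\setminus A$ to names fresh for $x_1$ and $x_2$. Then $qx_3=qx_1$. Extend $\gamma_1|_A$ to a family $\gamma_3\in Y^{*\operatorname{supp}x_3}$, using values fresh for $\gamma_1$ and $\gamma_2$.

For $i=1,2$, a finite zigzag of elements of $R$ connects $x_i$ to $x_3$. The family $\gamma_i\cup\gamma_3$ has disjoint supports, and it extends to all names in the supports of these elements. So $x_i[\gamma_i]$ and $x_3[\gamma_3]$ are identified in the coequalizer of $u\diamond Y$ and $v\diamond Y$. Hence $q\diamond Y$ is that coequalizer. ∎

## Details for Section 3

### Proof of Lemma 3.1

The morphism $I\to S$ is epic, so $S\otimes S$ is a quotient of $I\otimes S\cong S$. Hence $S\otimes S$ maps to $S$. It follows that $\mathcal E/S$ is closed under $\otimes$ and that $S$ is a submonoid of $1$. Every submonoid of $1$ contains the image of the unit, which is $S$. Colimits in $\mathcal E/S$ are formed in $\mathcal E$, so the restricted tensor is right closed. ∎

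### Proof of Lemma 3.2

Put $P=I+X\otimes M$ and $h=[e,\eta\bullet\mathrm{id}]$. Define a multiplication
$$P\otimes P\cong P+X\otimes M\otimes P\longrightarrow P$$
as the identity on the first summand and as $X\otimes(\mathrm{id}_M\bullet h)$, followed by the coproduct injection, on the second. Associativity of $M$ shows that $h$ preserves multiplication. The monoid laws for $P$, with unit $I\to P$, then follow from those for $M$ by splitting the leftmost factor into its two summands.

Let $k\colon M\to P$ be the homomorphism extending $X\otimes e\colon X\to X\otimes M\subseteq P$. Freeness gives $hk=\mathrm{id}$. On $X\otimes M$ we have
$$kh=(k\eta)\bullet k=X\otimes(e\bullet hk),$$
which is the coproduct injection. Since $kh$ also preserves the unit, $kh=\mathrm{id}$. ∎

## Details for Section 4

### Proof of Theorem 4.2

We describe $\mathcal S$ and $U$ in terms of the category $\operatorname{CMon}(\mathcal S)$ alone. This category has finite limits and biproducts, and the addition $A\times A\to A$ is the codiagonal. A homomorphism is epic in $\mathcal S$ if and only if it factors through no proper submonoid. So all these notions are preserved by equivalences.

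**(1) The monoid $\Omega$.** Call $A$ idempotent if $\mathrm{id}_A+\mathrm{id}_A=\mathrm{id}_A$. In such a monoid, $a+b=0$ implies $a=a+a+b=a+b=0$. Thus the characteristic map of $\{0\}\subseteq A$ is a homomorphism $A\to(\Omega,\wedge,\top)$. It is the only positive one. Hence $(\Omega,\wedge,\top)$ is terminal in the category of idempotent monoids and positive homomorphisms.

**(2) The monoid $B$.** For a submonoid $A\subseteq\Omega$, consider the first projection
$$\{(u,a)\in\Omega\times A\mid u\wedge a=a\}\longrightarrow\Omega.$$
If $\bot\in A$, it is epic in $\mathcal S$. If it is epic, pulling back along $\bot\colon1\to\Omega$ shows that $\bot\in A$. So $B=\{\top,\bot\}\cong1+1$ is the least submonoid for which this projection is epic. We now write it additively, as $B=\{0,\infty\}$.

**(3) Pointed objects.** The domain of a positive homomorphism $A\to B$ has the form $\{0\}+X$. Call the homomorphism *null* if it has a section $s$ such that the addition $A\times_BA\to A$ equals the projection to $B$ followed by $s$. This says that $X$ has a point $\infty$ and that $x+y=\infty$ for all $x,y\in X$.

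Every pointed object defines such a monoid, and the homomorphisms over $B$ are exactly the pointed maps. So the null objects of $\operatorname{CMon}(\mathcal S)/B$ form a category equivalent to the category $\mathcal S_*$ of pointed objects.

**(4) The monoid $W$.** We claim that the base point of $X\in\mathcal S_*$ is complemented if and only if, for every $Y\in\mathcal S_*$, the canonical map $Y\to X\times Y$ is a coproduct injection in $\mathcal S_*$.

If $X=1+X'$, then $X\times Y$ is the coproduct in $\mathcal S_*$ of $Y$ and $1+X'\times Y$. For the converse take $Y=\{\infty,1\}$. The coproduct of $Y$ with a pointed object $Z$ is $Z+\{1\}$. So $(\infty,1)$ is complemented in $X\times Y$, and pulling back along $x\mapsto(x,1)$ proves the claim.

Among the objects with complemented base point and the positive maps between them, $\{\infty,1\}$ is terminal. By (3) we have therefore characterized the constant monoid $W=\{0,1,\infty\}$ with $1+1=\infty$, together with its submonoid $B$.

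**(5) The topos and the forgetful functor.** Let $\mathcal P\subseteq\operatorname{CMon}(\mathcal S)/W$ be the full subcategory of positive homomorphisms. Let $\mathcal Q\subseteq\mathcal P$ consist of those whose pullback along $B\to W$ is invertible. Its objects are the monoids $\{0\}+X+\{\infty\}$ with fibre $X$ over $1$. Taking this fibre is an equivalence $\mathcal Q\simeq\mathcal S$.

For $P\in\mathcal P$, every morphism from its fibre $P_1$ to $X$ extends uniquely to a homomorphism $P\to\{0\}+X+\{\infty\}$ over $W$. So $P\mapsto P_1$ is left adjoint to the inclusion of $\mathcal Q$. The domain functor $\mathcal P\to\operatorname{CMon}(\mathcal S)$ has the right adjoint
$$A\longmapsto\{(0,0)\}+A\times\{1,\infty\}\ \subseteq\ A\times W.$$
The composite of these two adjoints is $U$. An equivalence $\Phi$ preserves $\mathcal P$, $\mathcal Q$ and adjoints, so its restriction to $\mathcal Q$ is the required $\Psi$. ∎

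## Details for Section 5

### Proof of Lemma 5.2

As a set-valued functor, $\Gamma$ is represented by $\Delta\mathbb N$. This is also the free commutative monoid on $1\in\mathcal S$, with the multiplication (4.1). By Proposition 4.1 and Theorem 4.2, $\Phi\Delta\mathbb N\cong\Delta'\mathbb N$. This gives a natural bijection $\Gamma\cong\Gamma'\Phi$. Since $I'$ is connected, $\Delta'$ is fully faithful. So $\Delta'\mathbb N$ has no nontrivial automorphism, and the bijection is unique.

Transport the multiplication of $\Gamma$ to a natural monoid structure $*$ on $\Gamma'$. Naturality along the unit homomorphisms shows that $*$ has the usual unit. In $\Gamma'\Delta'\{a,b\}^*=\{a,b\}^*$, put $w=a*b$. By naturality, $x*y=w(x,y)$ for all elements $x,y$ of any $\Gamma'M$. The unit laws force each of $a$ and $b$ to occur exactly once in $w$. Thus $w=ab$ or $w=ba$. ∎

### Proof of Lemma 5.4

(1) Write $G=G_h$ and $l=h|_X$, and let $g_P,g_M$ be the first two projections from $G$. Right closedness gives
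$$G\otimes G\cong G+X\otimes G+(P\times M)\otimes G.$$
Multiplication maps the first summand into $G$. It maps the third into $G$ because $q$ is a left zero. On the second summand, the last coordinate of the product is $p$, and the first lies in $X$ because $z$ is a left zero of $B$. Hence $G$ is a submonoid if and only if
$$l\bullet(h\circ g_P)=l\bullet g_M\colon X\otimes G\to M.$$

If $l$ is a left zero, both sides equal $l\circ\mathrm{pr}_1$. Conversely, restrict the second factor along the map $M\to G$ given by $m\mapsto(1,m,q)$. The equation becomes $l\circ\mathrm{pr}_1=l\bullet\mathrm{id}_M$.

(2) The idempotents $p,q$ define two homomorphisms $B\to\Delta K$, which are jointly epic in $\mathcal S$. So a subobject of $P\times M\times\Delta K$ is determined by its two pullbacks to $P\times M\times B$. For $G_h$, the first pullback is the graph $P\to P\times M\times B$. The second is the largest submonoid of $P\times M\times B$ whose projection to $B$ is positive.

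Admissibility thus says that some submonoid has these two pullbacks. This condition is preserved and reflected by $\Phi$, with $\Delta K$ replaced by $\Phi\Delta K$. ∎

### Proof of Lemma 5.5

Define $\delta\colon B\otimes M\cong M+M\to M\otimes B$ to be $M\otimes e_B$ on the summand of the unit, and the constant morphism with value $e_M\otimes z$ on the summand of $z$.

This is a distributive law. The two unit axioms are immediate. For the two multiplication axioms, split the leftmost factor $B$ of the domain. On the summand of the unit they reduce to unit laws. On the summand of $z$, both sides are constant with value $e_M\otimes z$.

Put $M[z]=M\otimes B$, with homomorphisms $i$ and $j$, and write $z$ for $jz$. For homomorphisms $f\colon M\to Q$ and $g\colon B\to Q$, the condition $g\bullet f=(f\bullet g)\delta$ says that $gz\bullet f$ is constant with value $gz$. In particular $z\bullet\mathrm{id}=z\bullet i\bullet j$ is constant with value $z$, so $z$ is a left zero of $M[z]$. The condition also holds whenever $gz$ is a left zero of $Q$. This proves initiality.

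The morphism $\zeta=M\otimes z$ has the retraction $\mathrm{pr}_1$. Since $j\bullet z$ is constant with value $z$,
$$r_z=i\bullet j\bullet z=\zeta\circ\mathrm{pr}_1 .$$
Every left zero $l$ of $M[z]$ satisfies $l=l\bullet z=r_z\circ l$, so it factors through $\zeta$. ∎

### Proof of Proposition 5.6

Consider the full subcategory of $\operatorname{Mon}(\mathcal S)/B$ on the positive $P\to B$ for which $\mathrm{id}_P$ is $D$-admissible. By Lemma 5.4(1), $L$ is an equivalence from $\mathcal S$ to this subcategory. By Lemma 5.4(2), $\Phi$ restricts to it. We obtain an equivalence $\Psi_0$ with $\Phi L\cong L'\Psi_0$ over $B$.

Left zeros $X\to Q$ correspond to $D$-admissible homomorphisms $LX\to Q$. Write $\operatorname{Adm}(LX,Q)$ for the set of these. In particular, $\Phi$ preserves the universal property of $M[z]$. Lemma 5.5 gives bijections
$$\mathcal S(X,UM)\cong\operatorname{Adm}(LX,M[z])\cong\operatorname{Adm}(L'\Psi_0X,(\Phi M)[z])\cong\mathcal S'(\Psi_0X,U'\Phi M).$$
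They are natural in $X$ and, since $\zeta$ is natural, in $M$. Hence $\Psi_0U\cong U'\Phi$.

For $a\in\Gamma M$, the element $ia\bullet z$ is a left zero. So there is a unique endomorphism $\hat a$ of $M[z]$ with $\hat a\,i=i$ and $\hat a\,z=ia\bullet z$. It satisfies
$$\hat a\circ\zeta=i\bullet ia\bullet z=\zeta\circ r_a .$$
Thus, under the first bijection, $r_a$ corresponds to composition with $\hat a$. Since $\Phi$ preserves $i$, $z$ and the multiplication of $\Gamma$, it sends $\hat a$ to $\widehat{a'}$. ∎

### Proof of Theorem 5.7

Since $I$ is inhabited, the pullback functor $\mathcal E\to\mathcal S$ is conservative. It has both adjoints, so it is monadic. Its monad $(T,\eta,m)$ sends $X$ to the second projection $X\times I\to I$, and $T$ preserves equalizers and monomorphisms. The same formula defines a monad $(\hat T,\hat\eta,\hat m)$ on $\operatorname{Mon}(\mathcal E)/I$, which is preserved by $\Phi$.

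The canonical isomorphism $\alpha\colon TU\cong U\hat T$ satisfies
$$\alpha\circ\eta U=U\hat\eta,\qquad \alpha\circ mU=U\hat m\circ\alpha\hat T\circ T\alpha,\qquad \alpha_M\circ Tr_a=r_{\hat\eta a}\circ\alpha_M. \tag{A.1}$$
The last equation holds because $\hat\eta a=\langle a,\mathrm{id}_I\rangle$, and right multiplication by this element on $M\times I$ is $r_a\times I$.

Identify the two categories of monoids along $\Phi$. Identify $\mathcal S$ with $\mathcal S'$, and the two forgetful functors on augmented monoids, by Proposition 5.6. Then $\mathcal E'$ gives a second monad $T'$ on $\mathcal S$ and an isomorphism $\alpha'\colon T'U\cong U\hat T$. These also satisfy (A.1), because the identification respects right multiplications. Hence
$$\tau_M=(\alpha'_M)^{-1}\circ\alpha_M\colon TUM\to T'UM$$
is natural with respect to homomorphisms and right multiplications.

**Extending $\tau$ to all objects.** Let $d\colon ULX\to UB$ be induced by $X\to1$. The inclusion $X\to ULX$ is the equalizer of $d$ and $r_z\circ d$. Both monads preserve this equalizer, and $\tau$ commutes with both morphisms. So $\tau_{LX}$ restricts to an isomorphism $\sigma_X\colon TX\to T'X$, natural in $X\in\mathcal S$.

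We claim that $\sigma_{UM}=\tau_M$. On the one hand, $\zeta=r_z\circ Ui$. On the other hand, $\zeta$ is the restriction of the homomorphism $[e,\zeta]\colon LUM\to M[z]$. These two descriptions give
$$T'\zeta\circ\tau_M=\tau_{M[z]}\circ T\zeta=T'\zeta\circ\sigma_{UM}.$$
Since $\zeta$ is a split monomorphism, the claim follows.

**The monad laws.** By the claim and naturality of $\sigma$,
$$T'\sigma_{UM}\circ\sigma_{TUM}=(\alpha'_{\hat TM}\circ T'\alpha'_M)^{-1}\circ\alpha_{\hat TM}\circ T\alpha_M .$$
The first two equations of (A.1) now show that $\sigma$ respects units and multiplications at each object $UM$. Every $X$ embeds in $ULX$, and $T'$ preserves monomorphisms, so the same holds at $X$. Thus $\sigma$ is an isomorphism of monads, and we obtain
$$\Psi\colon\mathcal E\simeq\mathcal S^{T}\cong\mathcal S^{T'}\simeq\mathcal E'.$$

**The forgetful functors.** For $M\in\operatorname{Mon}(\mathcal E)$, the augmented monoid $M\times I$ is a $\hat T$-algebra, whose structure map $\xi$ is a projection. The object $UM\in\mathcal E$ corresponds to the $T$-algebra $(U(M\times I),U\xi\circ\alpha)$. The object $U'\Phi M\in\mathcal E'$ corresponds to the $T'$-algebra $(U(M\times I),U\xi\circ\alpha')$. These match under $\sigma$, because $\alpha'\circ\sigma U=\alpha$. Hence $\Psi U\cong U'\Phi$. ∎

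## Details for Section 6

### Proof of Proposition 6.1

The unit $\mathbb A$ is connected, so by Lemma 5.2 it suffices to exclude a reversing equivalence. The category $\operatorname{Mon}(\mathcal S)$ has the following property for $K=D$.

> $(\mathrm P_K)$ Let $R\to B$ be positive, with $\mathrm{id}_R$ $K$-admissible. Let $g\colon Q\to R$ be a split epimorphism of monoids, and suppose that there is a $K$-admissible homomorphism $B\to Q$. Then $g$ has a $K$-admissible section.

Indeed, by Lemma 5.4 we have $R=LX$, and $Q$ has a left zero $z\colon1\to Q$. If $s$ is a section of $g$, then $l=s|_X\bullet z$ is a left zero. The composite $gl$ is the inclusion of $X$, because that inclusion is a left zero of $R$. So $[e,l]$ is a $D$-admissible section.

By Lemma 5.4(2), a reversing equivalence would give $(\mathrm P_{D^{\mathrm{op}}})$ in $\operatorname{Mon}(\mathcal C/\mathbb A)$. We construct a counterexample.

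**The monoid $Q$.** Let $Q=\mathbb A+2\cdot\mathbb A+2\cdot C_2$. Write its elements as names $x$ and expressions $u_k(x)$ and $f_k(x,y)$, for $k\in\{0,1\}$. In each case call $x$ the *head* $\varepsilon(t)$ of the element $t$. Define a self-map $\chi_t$ of $\{0,1\}$ by
$$\chi_x=\mathrm{id},\qquad\chi_{u_k(x)}=\mathrm{const}_k,\qquad\chi_{f_k(x,y)}=\mathrm{const}_0 .$$

Let $t$ have head $x$, and let $\sigma$ be a substitution with values in $Q$. If $t$ is a name, or if $\sigma x$ is not a name, put $t\sigma=\sigma x$. Otherwise put
$$u_k(x)\sigma=u_k(\sigma x),\qquad f_k(x,y)\sigma=f_{\chi_{\sigma y}(k)}\bigl(\sigma x,\varepsilon(\sigma y)\bigr).$$
In $\mathbf{Nom}$ the last two names are distinct, since the values of $\sigma$ have disjoint supports.

Substituting names is just renaming, so the unit laws hold. Inspection of the cases gives
$$\varepsilon(t\sigma)=\varepsilon(\sigma x),\qquad\chi_{t\sigma}=\chi_{\sigma x}\circ\chi_t. \tag{A.2}$$

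We check that $(t\sigma)\rho=t(\sigma\rho)$, where $\sigma\rho$ sends $y$ to $(\sigma y)\rho$. If $t$ is a name, or if $(\sigma x)\rho$ is not a name, both sides equal $(\sigma x)\rho$. Otherwise $\sigma x$ and $(\sigma x)\rho$ are both names. The equation is then clear for $t=u_k(x)$. For $t=f_k(x,y)$ it follows from (A.2), applied to $\sigma y$ and $\rho$. Taking $\sigma$ or $\rho$ to be a renaming shows that substitution defines a morphism $Q\diamond Q\to Q$. So $Q$ is a monoid, augmented by $\varepsilon$.

Let $R\subseteq Q$ be the submonoid of names and expressions of index $0$. It has a positive homomorphism to $B$, whose fibre over $z$ consists of the expressions. Resetting all indices to $0$ is a homomorphism $g\colon Q\to R$, split by the inclusion.

**The hypotheses hold.** Let $h$ be either $\mathrm{id}_R$ or the homomorphism $B\to Q$ with $z\mapsto u_0$. Products are formed over $\mathbb A$, so the coordinates of an element of $G_h$ have a common head. Let $w\in G_h$ have head $x$, and let $\sigma$ take values in $G_h$. In $D^{\mathrm{op}}$, both $p$ and $q$ are right zeros. There are three cases.

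* If $\sigma x$ has last coordinate $q$, so does $w\sigma$.
* If $\sigma x$ has last coordinate $p$, its other coordinates are not names, and $w\sigma=\sigma x$.
* If $\sigma x$ has last coordinate $1$, it is a name. Then $w\sigma$ has last coordinate $q$ if $w$ does. Otherwise $w\sigma$ is the renaming of $w$ along $\varepsilon\circ\sigma$.

In all cases $w\sigma\in G_h$. So both homomorphisms are $D^{\mathrm{op}}$-admissible.

**The conclusion fails.** Let $h$ be any section of $g$, and let $x\ne y$. Then $h(f_0(x,y))=f_k(x,y)$ for some $k$. In the element $(f_0(x,y),f_k(x,y),p)$ of $G_h$, keep $x$ and substitute $(y,u_{1-k}(y),q)\in G_h$ for $y$. The result is $(f_0(x,y),f_{1-k}(x,y),p)$, which is not in $G_h$. So $h$ is not $D^{\mathrm{op}}$-admissible. ∎

### Proof of Theorem 6.2

Let $\mathcal C$ be $\mathbf{Ren}$ or $\mathbf{Nom}$, as appropriate. The terminal monoid of $\mathcal C$ has no proper submonoid, so $I$ is inhabited by Lemma 3.1. Proposition 6.1 and Theorem 5.7 give an equivalence $\mathcal E\simeq\mathcal C$ compatible with the forgetful functors.

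After transport of structure, we may assume that $\otimes$ is a right-closed tensor on $\mathcal C$. Every $\diamond$-monoid then carries a $\otimes$-monoid structure on the same object, and this assignment is an equivalence. Comparing initial monoids identifies $I$ with $\mathbb A$, and the two units of each monoid then agree. Moreover, $F\Sigma$ is also the free $\otimes$-monoid on $\Sigma$. From now on $\bullet$ refers to $\otimes$. By Proposition 6.1 and the uniqueness in Lemma 5.2, the two multiplications on each $\Gamma M$ agree.

For $n\ge1$, define the natural morphism
$$c_Y=\langle v_1\otimes Y,\dots,v_n\otimes Y\rangle\colon C_n\otimes Y\to Y^n.$$
We show that it is an isomorphism onto $Y^{(n)}$.

**Step 1: Multiplication is substitution.** For signatures $X,Y$, let
$$\theta_{X,Y}\colon X\otimes Y\to F(X+Y)$$
be the $\bullet$-product of the two inclusions. It is natural in $X$ and $Y$. Write $a$ and $b$ for the symbols of $X=\mathbb A$ and $Y=\mathbb A$. Since the multiplications on $\Gamma$ agree, $\theta_{\mathbb A,\mathbb A}(x)=a(b(x))$.

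Let $Y=C_m$ with $m\geq1$ and symbol $g$, and put $t=\theta_{\mathbb A,Y}(g(x_1,\dots,x_m))$. Naturality along $v_j$ says that recursively replacing each subterm $g(s_1,\dots,s_m)$ by $b(s_j)$ turns $t$ into $a(b(x_j))$. This holds for every $j$, which forces $t=a(g(x_1,\dots,x_m))$. Every signature is covered by such objects $C_m$. So $\theta_{\mathbb A,Y}(y)=a(y)$ for all signatures $Y$.

Now let $X=C_n$ with symbol $f$. Let $w\in C_n\otimes Y$, and put $t=\theta_{X,Y}(w)$ and $c_Y(w)=(y_1,\dots,y_n)$. Naturality along $v_i$ says that recursively replacing each subterm $f(s_1,\dots,s_n)$ by $a(s_i)$ turns $t$ into $a(y_i)$. Hence $t=f(t_1,\dots,t_n)$, and $t_i$ turns into $y_i$. An outermost occurrence of $f$ in $t_i$ would leave an $a$ in $y_i$. So there is none, and $t_i=y_i$. We have shown that
$$\theta_{C_n,Y}(w)=f(c_Y(w))\qquad\text{for every signature }Y. \tag{A.3}$$

In particular, $c_Y$ takes values in $Y^{(n)}$ for signatures $Y$. Given a monoid $M$ and morphisms $u\colon C_n\to M$ and $u'\colon Y\to M$, apply the induced homomorphism $F(C_n+Y)\to M$ to (A.3). It follows that $u\bullet u'$ is $c_Y$ followed by the $\diamond$-product of $u$ and $u'$.

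**Step 2: Discrete objects.** Let $K$ be a nonempty discrete object, that is, a nonempty signature of constants. Put $M=F(C_n+K)$, which is again a signature. Lemma 3.2 gives an isomorphism
$$\mathbb A+C_n\otimes M+K\otimes M\cong M.$$
The first summand maps to the variables. By Step 1, the second maps by $w\mapsto f(c_M(w))$. The third is a quotient of $\coprod_K\mathbb A\otimes M$, so by Step 1 for $n=1$ it maps to the constants.

Thus the second summand maps bijectively to the terms with root $f$. This says that $c_M$ is an isomorphism onto $M^{(n)}$. The object $K$ is a nonempty discrete summand of $M$, hence a retract. By naturality, $c_K\colon C_n\otimes K\to K^{(n)}=K^n$ is invertible.

**Step 3: All objects.** For $Y=\emptyset$, the existence of $c_Y$ forces $C_n\otimes Y=\emptyset$. Let $Y\ne\emptyset$.

Let $K$ be the set $\mathbb A$ regarded as a discrete object, and put $H=(-)\otimes K$. By Step 2, the cocontinuous functors $H$ and $(-)\diamond K$ are naturally isomorphic on the dense subcategory of the $C_n$. Hence $H\cong(-)\diamond K$. In particular, $HY$ is discrete and nonempty.

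Put $Z=C_n\otimes Y$, and let $c_1,\dots,c_n\colon Z\to Y$ be the components of $c_Y$. The associator $HZ\cong C_n\otimes HY$ identifies
$$\langle Hc_1,\dots,Hc_n\rangle\colon HZ\to(HY)^n \tag{A.4}$$
with $c_{HY}$. So (A.4) is invertible by Step 2.

In $\mathbf{Ren}$, the functor $H$ sends an object to its underlying set, regarded as discrete. It preserves finite products and reflects isomorphisms. Hence $c_Y$ is invertible.

In $\mathbf{Nom}$, let $\iota(y)=y[\operatorname{supp}y\subseteq K]\in HY$. This is a natural injection of underlying sets. So $H$ is faithful, and it therefore reflects epimorphisms, monomorphisms and isomorphisms.

Let $(y_1,\dots,y_n)\in Y^{*n}$. By (A.4) there is $w[\gamma]\in HZ$ with $c_i(w)[\gamma]=\iota(y_i)$ for all $i$. Thus, for each $i$, the map $\gamma$ agrees on $\operatorname{supp}c_i(w)$ with a permutation taking $c_i(w)$ to $y_i$. The $y_i$ have disjoint supports, so $\gamma$ is injective on $\bigcup_i\operatorname{supp}c_i(w)$. Extend this injection to a finite permutation $\pi$. Then $c_Y(\pi\cdot w)=(y_1,\dots,y_n)$.

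Consequently $Z'=c_Y^{-1}(Y^{*n})$ maps onto $Y^{*n}$. Since $H$ preserves epimorphisms, $HZ'$ maps onto $H(Y^{*n})$, which is $(HY)^n$ by associativity of $\diamond$. Since (A.4) is invertible, $HZ'\to HZ$ is epic, and so $Z'=Z$. Now $H$ sends $c_Y\colon Z\to Y^{*n}$ to the isomorphism (A.4). Hence $c_Y$ is an isomorphism onto $Y^{*n}$.

**Step 4: Coherence.** We have isomorphisms $C_n\otimes Y\cong C_n\diamond Y$ for $n\ge1$, natural in both arguments. By density and right closedness, they extend to a natural isomorphism $\varphi\colon X\otimes Y\cong X\diamond Y$. By construction it respects the left unitors.

The remaining axioms of a strong monoidal functor compare two natural maps $X\otimes\mathbb A\to X$, and two natural maps $(X\otimes Y)\otimes Z\to X\diamond(Y\diamond Z)$. For $X=\mathbb A$ they hold by the coherence laws for unitors. They then hold for $X=C_n$, because the maps induced by $v_1,\dots,v_n$ on the codomains are jointly monic. They hold for all $X$, because the domains are cocontinuous in $X$. So $\varphi$ makes the identity functor a strong monoidal equivalence.

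Finally, let $M$ be a monoid, and choose an epimorphism $Y\to M$ from a signature. The map $Y^{(n)}\to M^{(n)}$ is surjective; in $\mathbf{Nom}$, choose preimages whose additional names are fresh. Hence the morphisms $C_n\diamond Y\to M\diamond M$, for all $C_n\to M$ with $n\ge1$, are jointly epic. On each of them the two multiplications of $M$ correspond under $\varphi$, by Step 1. So they correspond on all of $M\diamond M$, and the monoidal equivalence induces the given equivalence of categories of monoids. ∎
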